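\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Generalized heaps and their translations]{Generalized heaps, translations and Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson proved that Wagner's generalized heaps correspond bijectively to the equivalence bimodules that define Morita equivalence of inverse semigroups.
His proof passes through normal bands, pregroupoids and inductive groupoids.
We give a short proof that needs none of these.
The two inverse semigroups are taken to be the left and the right translations of the heap,
and a single substitution shows that they are regular and identifies their idempotents.
The argument also shows that the correspondence is an equivalence of categories.
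\end{abstract}

\maketitle

\section{Introduction}

Partial bijections from one set to another cannot in general be composed with each other,
but from any three of them we may form a fourth, $xy^{-1}z$.
The charts of an atlas are the motivating example.
Wagner \cite{W} made this operation the basis of an algebraic theory; his work is translated and discussed in \cite{HL}.
A {\em generalized heap} is a set $X$ with a ternary operation $\{xyz\}$ subject to the following laws.
\begin{description}
\item[{\rm (A1)}] $\{xxx\} = x$.
\item[{\rm (A2)}] $\{\{xyu\}vz\} = \{x\{vuy\}z\} = \{xy\{uvz\}\}$.
\item[{\rm (A3)}] $\{xx\{yyz\}\} = \{yy\{xxz\}\}$.
\item[{\rm (A4)}] $\{\{zxx\}yy\} = \{\{zyy\}xx\}$.
\end{description}

Much later, Steinberg \cite{S} defined two inverse semigroups to be strongly Morita equivalent when they are linked by an equivalence bimodule.
This agrees with the other natural notions of Morita equivalence \cite{FLS}.
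Lawson \cite{L2} then showed that generalized heaps and equivalence bimodules determine one another up to isomorphism.

The difficulty in that theorem is to produce two inverse semigroups from the ternary operation alone.
In \cite{L2}, one first builds two normal bands and their semilattice quotients, then a pregroupoid in the sense of Kock \cite{K},
and then two groupoids of equivalence classes of pairs.
These are ordered, shown to be inductive, and turned into semigroups by the Ehresmann-Schein-Nambooripad theorem.
The actions and the bimodule axioms are then checked against the resulting product formulae.

We prove the whole theorem using instead the maps $z \mapsto \{xyz\}$ and $z \mapsto \{zxy\}$ under composition.
There is then no quotient to form, the products are associative and act on $X$ by construction,
and all but two of the bimodule axioms merely restate the heap axioms.
What has to be proved is that the two semigroups of maps are inverse, and this takes a few lines (Lemma~3.1 and Proposition~3.2).
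The proof also separates the roles of the axioms:
(A1) and (A2) make both semigroups regular, (A3) says exactly that the first is inverse, and (A4) says exactly that the second is.
Uniqueness of the bimodule follows from one further lemma, which deals with homomorphisms at no extra cost.

The maps themselves are not new.
For an ordinary heap they give the classical construction of the associated group,
and they are a standard tool, under the names {\em translations} and {\em shifts}, in the theory of semiheaps founded by Wagner; see \cite{W,RZ}.
We have not compared our calculation with Wagner's own treatment,
and we claim no priority for the bare fact that the translations form an inverse semigroup.
The closest recent work we know is that of Uchimura \cite{U}.
He starts from an inverse semigroup $T$ and a right $T$-set with a suitable $T$-valued pairing,
and shows, by way of adjointable maps, that the `rank-one operators' $z \mapsto x[y,z]$ form an inverse semigroup.
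These operators are our left translations, but in his setting one of the two inverse semigroups is given in advance, whereas here neither is.
The substitution in Lemma~3.1 is the one used by Steinberg, inside a given bimodule, in \cite[Proposition~2.3(8)]{S}.
Lemma~4.1 is a variant of the cancellation lemma in \cite[Section~1]{U};
that a bimodule's semigroups can be recovered from pairs of its elements goes back to \cite[Proposition~2.6]{S}.
Section~2 is the easy direction, and its argument is essentially that of \cite{L2}.
Our contribution is the direct route from the heap axioms to the full correspondence.

We assume only the following textbook facts \cite[Chapter~1]{L1}.
A semigroup is {\em inverse} if each element $s$ has a unique {\em inverse} $s^{-1}$, meaning an element with $ss^{-1}s = s$ and $s^{-1}ss^{-1} = s^{-1}$.
This happens if and only if the semigroup is {\em regular}, meaning that each element has at least one inverse, and its idempotents commute.
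In an inverse semigroup, $(st)^{-1} = t^{-1}s^{-1}$.
Heaps and semigroups are taken to be non-empty.

\section{From bimodules to heaps}

We begin with Steinberg's definition.
Let $S$ and $T$ be inverse semigroups.
Suppose that $S$ acts on the left of a set $X$ and $T$ acts on the right, with $(sx)t = s(xt)$, and that we are given surjections
$$\langle -,- \rangle \colon X \times X \rightarrow S
\quad \text{and} \quad
[-,-] \colon X \times X \rightarrow T.$$
These data form an {\em equivalence bimodule}, written $(S,T,X)$ for short, if the following hold for all $x,y,z \in X$, $s \in S$ and $t \in T$.
\begin{description}
\item[{\rm (MC1)}] $\langle sx,y \rangle = s\langle x,y \rangle$.
\item[{\rm (MC2)}] $\langle y,x \rangle = \langle x,y \rangle^{-1}$.
\item[{\rm (MC3)}] $\langle x,x \rangle x = x$.
\item[{\rm (MC4)}] $[x,yt] = [x,y]t$.
\item[{\rm (MC5)}] $[x,y] = [y,x]^{-1}$.
\item[{\rm (MC6)}] $x[x,x] = x$.
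\item[{\rm (MC7)}] $\langle x,y \rangle z = x[y,z]$.
\end{description}
The further requirement $SX = X = XT$ made in \cite{L2} follows from (MC3) and (MC6).

Both lists of axioms have a left-right symmetry:
read every expression backwards, interchanging $S$ with $T$ and $\langle -,- \rangle$ with $[-,-]$.
This preserves (A1), (A2) and (MC7), exchanges (A3) with (A4), and exchanges (MC1)--(MC3) with (MC4)--(MC6).
The word `dual' will always refer to this symmetry.

\begin{proposition}
If $(S,T,X)$ is an equivalence bimodule, then the operation
$$\{xyz\} = \langle x,y \rangle z = x[y,z]$$
makes $X$ a generalized heap.
\end{proposition}
\begin{proof}
Axiom (A1) is (MC3).
By (MC1) and (MC2),
$$\langle x, \{vuy\} \rangle
= \bigl( \langle v,u \rangle \langle y,x \rangle \bigr)^{-1}
= \langle x,y \rangle \langle u,v \rangle
= \langle \{xyu\}, v \rangle,$$
and letting these elements act on $z$ gives (A2).
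Next, $\langle x,x \rangle \langle x,x \rangle = \langle \{xxx\},x \rangle = \langle x,x \rangle$.
The elements $\langle x,x \rangle$ are thus idempotents, so they commute, and this gives (A3).
The dual argument gives (A4).
\end{proof}

We call this the {\em underlying heap} of the bimodule.

\section{From heaps to bimodules}

Let $X$ be a set with a ternary operation satisfying (A1) and (A2).
For $x,y \in X$, define the {\em left translation} $\langle x,y \rangle$ and the {\em right translation} $[x,y]$ to be the maps from $X$ to $X$ given by
$$\langle x,y \rangle z = \{xyz\}
\quad \text{and} \quad
z[x,y] = \{zxy\}.$$
Left translations are written and composed on the left of their arguments, and right translations on the right.
Denote the two sets of maps by $L(X)$ and $R(X)$.

In this notation, (A2) reads
\begin{equation}\label{product}
\langle \{xyu\},v \rangle = \langle x,y \rangle \langle u,v \rangle = \langle x,\{vuy\} \rangle .
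\end{equation}
So $L(X)$ is a semigroup under composition, and dually so is $R(X)$.
From \eqref{product} and (A1) we get
\begin{equation}\label{units}
\langle x,x \rangle \langle x,y \rangle = \langle x,y \rangle = \langle x,y \rangle \langle y,y \rangle .
\end{equation}
Everything rests on the following calculation.

\begin{lemma}
Given $x,y \in X$, put $s = \langle x,y \rangle$, $s' = \langle y,x \rangle$ and $w = \{xyy\}$.
Then $ss' = \langle w,w \rangle$ and $ss's = s$.
\end{lemma}
\begin{proof}
By \eqref{product} and \eqref{units}, we have in turn
\begin{align*}
s &= \langle x,y \rangle \langle y,y \rangle = \langle w,y \rangle,\\
ss' &= \langle w,y \rangle \langle y,x \rangle = \langle w,\{xyy\} \rangle = \langle w,w \rangle,\\
ss's &= \langle w,w \rangle \langle w,y \rangle = \langle w,y \rangle = s. \qedhere
\end{align*}
\end{proof}

\begin{proposition} Let $X$ satisfy {\rm (A1)} and {\rm (A2)}.
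\begin{enumerate}
\item The semigroup $L(X)$ is regular. It is inverse if and only if {\rm (A3)} holds, and then $\langle x,y \rangle^{-1} = \langle y,x \rangle$.
\item The semigroup $R(X)$ is regular. It is inverse if and only if {\rm (A4)} holds, and then $[x,y]^{-1} = [y,x]$.
\end{enumerate}
\end{proposition}
\begin{proof}
The two parts are dual, so we treat the first.
Let $E = \{ \langle w,w \rangle \colon w \in X \}$.
By \eqref{units} the elements of $E$ are idempotents, and (A3) is the statement that they commute.
Hence (A3) holds if $L(X)$ is inverse.

Let $s \in L(X)$. Choose $x,y$ with $s = \langle x,y \rangle$, and put $s' = \langle y,x \rangle$.
Lemma~3.1, applied to $(x,y)$ and to $(y,x)$, shows that $s'$ is an inverse of $s$ and that $ss'$ and $s's$ lie in $E$.
In particular, $L(X)$ is regular.

Now assume (A3), and suppose that $s$ is idempotent. Then
$$s' = s'ss' = (s's)(ss') = (ss')(s's).$$
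The last product begins and ends with the idempotent $s$, so it is unchanged when multiplied by $s$ on either side.
Therefore $s' = ss's = s$, and so $s = ss = ss' \in E$.
Thus every idempotent lies in $E$, the idempotents commute, and $L(X)$ is inverse.
The formula for inverses follows from their uniqueness.
\end{proof}

\begin{theorem}
If $X$ is a generalized heap, then $(L(X),R(X),X)$ is an equivalence bimodule whose underlying heap is $X$.
\end{theorem}
\begin{proof}
By Proposition~3.2, both semigroups are inverse and (MC2) and (MC5) hold.
By construction, they act on $X$ and the two pairings are surjective.
The actions commute because $\{\{xyu\}vz\} = \{xy\{uvz\}\}$.
Axiom (MC1) is the first equality in \eqref{product}, and (MC4) is its dual.
Axioms (MC3) and (MC6) are both (A1).
Finally, the two sides of (MC7) are both equal to $\{xyz\}$, which also identifies the underlying heap.
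\end{proof}

\section{There and back}

We still have to show that an equivalence bimodule is determined by its underlying heap.
The reason is that equality in $S$ can be expressed by equations in the heap.

\begin{lemma}
In any equivalence bimodule,
$$\langle x,y \rangle = \langle u,v \rangle
\quad \Longleftrightarrow \quad
\{xyy\} = \{uvy\} \text{ and } \{xyv\} = \{uvv\}.$$
\end{lemma}
\begin{proof}
Put $s = \langle x,y \rangle$ and $r = \langle u,v \rangle$.
The equations on the right say that $sy = ry$ and $sv = rv$, so they hold if $s = r$.
Conversely, assume them. By (MC1) and (MC2),
$$ss^{-1} = \langle sy,x \rangle = \langle ry,x \rangle = rs^{-1},$$
whence $s = rs^{-1}s$. In the same way, $sv = rv$ gives $r = sr^{-1}r$.
Since idempotents commute,
\[
r = r(s^{-1}s)(r^{-1}r) = r(r^{-1}r)(s^{-1}s) = rs^{-1}s = s. \qedhere
\]
\end{proof}

A {\em homomorphism} of generalized heaps is a map preserving the ternary operation.
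A {\em morphism} of equivalence bimodules from $(S,T,X)$ to $(S',T',X')$ is a triple $(\alpha,\beta,f)$,
where $\alpha \colon S \rightarrow S'$ and $\beta \colon T \rightarrow T'$ are semigroup homomorphisms and $f \colon X \rightarrow X'$ is a map, such that
\begin{gather}
\alpha \langle x,y \rangle = \langle f(x),f(y) \rangle, \qquad \beta [x,y] = [f(x),f(y)], \label{pairings}\\
f(sx) = \alpha(s)f(x), \qquad f(xt) = f(x)\beta(t). \label{actions}
\end{gather}
These equations make $f$ a homomorphism of the underlying heaps.
The morphism is an {\em isomorphism} if all three maps are bijective.

\begin{proposition}
Let $(S,T,X)$ and $(S',T',X')$ be equivalence bimodules.
Each homomorphism $f \colon X \rightarrow X'$ of the underlying heaps extends to exactly one morphism $(\alpha,\beta,f)$.
If $f$ is bijective, this morphism is an isomorphism.
\end{proposition}
\begin{proof}
Since the pairings are surjective, the only candidates for $\alpha$ and $\beta$ are given by \eqref{pairings}.
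The map $\alpha$ is well-defined by Lemma~4.1, because $f$ preserves the two equations appearing there.
For $s = \langle x,y \rangle$ and $z \in X$, we have
$$f(sz) = f(\{xyz\}) = \{f(x)f(y)f(z)\} = \alpha(s)f(z).$$
Using this and (MC1),
$$\alpha(s\langle u,v \rangle) = \alpha \langle su,v \rangle = \langle \alpha(s)f(u),f(v) \rangle = \alpha(s)\,\alpha\langle u,v \rangle,$$
so $\alpha$ is a homomorphism.
Dually, $\beta$ is a well-defined homomorphism satisfying its half of \eqref{actions}.
If $f$ is bijective, then $f^{-1}$ also extends to a morphism, and \eqref{pairings} shows that the two extensions are mutually inverse.
\end{proof}

We can now state Lawson's theorem, together with its extension to morphisms.

\begin{theorem}
Taking the underlying heap and forming $(L(X),R(X),X)$ are mutually inverse constructions up to isomorphism. More precisely:
\begin{enumerate}
\item Every generalized heap $X$ is equal to the underlying heap of the equivalence bimodule $(L(X),R(X),X)$.
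\item Every equivalence bimodule $(S,T,X)$ is isomorphic to the bimodule $(L(X),R(X),X)$ of its underlying heap, by a unique isomorphism that is the identity on $X$.
\end{enumerate}
Passing to the underlying heap is an equivalence from the category of equivalence bimodules to the category of generalized heaps.
In particular, it is a bijection on isomorphism classes.
\end{theorem}
\begin{proof}
The two constructions are provided by Proposition~2.1 and Theorem~3.3, and the latter gives (1).
For (2), apply Proposition~4.2 to the identity map of $X$.
The underlying heap functor is surjective on objects by (1), and it is full and faithful by Proposition~4.2.
\end{proof}

It follows that two inverse semigroups are strongly Morita equivalent precisely when they are isomorphic to $L(X)$ and $R(X)$, respectively, for some generalized heap $X$.
Part (2) also shows that the semigroups $XX^{-1}$ and $X^{-1}X$ constructed in \cite{L2} are isomorphic to $L(X)$ and $R(X)$.

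We end with two examples.
First, an inverse semigroup $S$ is an equivalence bimodule over itself, with $\langle x,y \rangle = xy^{-1}$ and $[x,y] = x^{-1}y$,
and the underlying heap has $\{xyz\} = xy^{-1}z$.
The isomorphism $S \rightarrow L(S)$ of Theorem~4.3 sends $s$ to the map $z \mapsto sz$.
In this case, then, recovering the semigroups from the heap amounts to Cayley's representation.

Second, let $X$ be a set with at least two elements, and put $\{xyz\} = z$.
Axioms (A1), (A2) and (A3) hold, but (A4) fails.
Here $L(X)$ is the trivial group, while $R(X)$ consists of the constant maps and is regular but not inverse.
Thus the two halves of Proposition~3.2 are independent: each commutativity axiom governs just one of the two semigroups.

\end{document}
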